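\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ck}{\mathfrak{C}_\kappa}
\newcommand{\pk}{\mathbb{P}_\kappa(n)}
\newcommand{\thk}{\theta_\kappa}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Random points in convex position in a regular $\kappa$-gon:\\ A short proof of the asymptotics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

Morin determined, up to a factor $1+o(1)$, the probability $\pk$ that $n$ independent uniform points of a regular $\kappa$-gon are the vertices of a convex $n$-gon. We give a short self-contained proof of this theorem, for every $\kappa\geq3$ and with the explicit constant. We show that $\pk$ is one value of a function of $\kappa$ variables whose Laplace transform is an explicit rational function. This yields an exact integral formula, from which the asymptotics follows by dominated convergence. The same transform gives Valtr's formulas for the triangle and the square.

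\paragraph{Mathematics Subject Classification (2020):} Primary 52A22; 60D05.
\paragraph{Keywords:} Convex position, Sylvester's problem, random polygon, Laplace transform.

\section{Introduction}

Fix an integer $\kappa\geq3$ and a regular $\kappa$-gon $\Ck$ of unit area. Its sides have length $r_\kappa=\sqrt{4\tan(\pi/\kappa)/\kappa}$ and its interior angles equal $\thk=\pi-2\pi/\kappa$. Throw $n\geq3$ independent uniform points into $\Ck$. We write $\pk$ for the probability that they are in convex position, meaning that each of them is a vertex of their convex hull. Our aim is a short proof of the main theorem of \cite{Morin}.

\begin{Theorem}[Morin]\label{thm:main}
For every $\kappa\geq3$,
\[
\pk\underset{n\to+\infty}{\sim}C_\kappa\cdot\frac{e^{2n}}{4^n}\,\frac{\kappa^{3n}r_\kappa^{2n}\sin(\thk)^n}{n^{2n+\kappa/2}},
\qquad
C_\kappa=\frac{1}{\pi^{\kappa/2}\sqrt{d_\kappa}}\,\frac{\kappa^{(\kappa+1)/2}}{4^\kappa(1+\cos\thk)^\kappa},
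\]
where
\begin{equation}\label{eq:d}
d_\kappa=\frac{\kappa}{3\cdot2^\kappa}\left(2(-1)^{\kappa-1}+(2-\sqrt3)^\kappa+(2+\sqrt3)^\kappa\right).
\end{equation}
\end{Theorem}

The study of the analogous probability $\mathbb{P}_K(n)$ in a planar convex body $K$ began with Sylvester's question on the case $n=4$. Valtr found closed formulas for all $n$ in the parallelogram \cite{Valtr95} and in the triangle \cite{Valtr96}, and Marckert \cite{Marckert} gave a formula for the disk. For arbitrary $K$, B\'ar\'any \cite{Barany} identified the limit of $n^2\,\mathbb{P}_K(n)^{1/n}$ and proved a limit shape theorem for the points conditioned on convex position. Theorem~\ref{thm:main} sharpens the first of these two results for regular polygons. Morin later extended it to all convex polygons \cite{Morin2} by adapting the method of \cite{Morin}.

\paragraph{An exact formula.} We deduce Theorem~\ref{thm:main} from an identity that holds for each $n$. For $t\in\RR^\kappa$, with indices read modulo $\kappa$, put
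\[
\psi(t)=\frac1\kappa\sum_{j=1}^\kappa\frac{1}{(1+\ii t_j)(1+\ii t_{j+1})},
\qquad
R(t)=\prod_{j=1}^\kappa\frac{1}{2+2\cos\thk+\ii\,(t_{j-1}+2t_j\cos\thk+t_{j+1})}.
\]

\begin{Theorem}\label{thm:exact}
For all $\kappa\geq3$, $n\geq3$ and $\rho>0$,
\[
\pk=\frac{e^{\kappa\rho}}{(2\pi)^\kappa}\left(\frac{\kappa r_\kappa^2\sin\thk}{\rho^2}\right)^{n}\int_{\RR^\kappa}e^{\ii\rho(t_1+\cdots+t_\kappa)}\,\psi(t)^n\,R(t)\,\dd t,
\]
and the integral converges absolutely.
\end{Theorem}

\paragraph{Comparison with the earlier proof.} In \cite{Morin}, the random polygon is enclosed in the smallest polygon with sides parallel to those of $\Ck$, and is cut into $\kappa$ convex chains. B\'ar\'any's limit shape theorem is used to discard the configurations in which the enclosing polygon loses a side. For the others, the joint law of the chain sizes and of the enclosing polygon is computed, and a local limit theorem with tail estimates is proved for it in dimension $2\kappa-1$. A separate matrix computation gives \eqref{eq:d}.

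Here we never count the edges of a chain and we discard no configuration, so neither the joint law nor the limit shape theorem is needed. Each edge simply contributes one factor $\psi$, and $d_\kappa$ is read from the eigenvalues of a circulant matrix. The analytic tools are Fubini's theorem, dominated convergence and Fourier inversion. The joint law also serves in \cite{Morin} to study fluctuations and random generation, two subjects that we do not treat.

\paragraph{Origin of the ideas.} Recovering a convex polygon by sorting its edge vectors is the basis of Valtr's work \cite{Valtr95,Valtr96}; see also \cite{BRSZ}. The distances $\ell_j$ and the contact points used below come from \cite{Morin}. Our Proposition~\ref{prop:geo} is the linear relation of \cite[Proposition~2.2]{Morin}, with the side lengths of the enclosing polygon written as a sum over edges, and we prove it in full. Making the edges independent by an exponential weight is the idea of Sinai's approach to lattice polygons \cite{Sinai}. Lasserre and Zeron \cite{LZ} compute volumes of polytopes by a Laplace transform in the right-hand side of the constraints, and Barvinok and Hartigan \cite{BH} obtain Gaussian approximations of such volumes. Our estimate of the final integral follows the classical proof of the local central limit theorem \cite[Section~XV.5]{Feller}.

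\paragraph{Contents of the paper.} Section~\ref{sec:geo} describes the convex polygons contained in $\Ck$ by one vector equation. Section~\ref{sec:vol} computes the volume of its set of solutions and proves Theorem~\ref{thm:exact}. Section~\ref{sec:asym} completes the proof of Theorem~\ref{thm:main}. The two appendices are complements: the first recovers Valtr's formulas, and the second checks that $d_\kappa$ is the determinant of the matrix displayed in \cite{Morin}.

\section{Geometry of the edge vectors}\label{sec:geo}

\paragraph{Notation.} Indices of sides of $\Ck$ and of coordinates in $\RR^\kappa$ are read modulo $\kappa$. We write $\one=(1,\dots,1)\in\RR^\kappa$ and $x\cdot y=\sum_jx_jy_j$. Inequalities between vectors are meant coordinatewise.

Let $a_1,\dots,a_\kappa$ be the vertices of $\Ck$ in counterclockwise order, and let $u_j=a_{j+1}-a_j$. Set
\[
D=\det(u_j,u_{j+1})=r_\kappa^2\sin\thk,\qquad \gamma=2\cos\thk,\qquad m=2+\gamma>0.
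\]
Since $u_{j\pm1}$ is $u_j$ rotated by $\pm(\pi-\thk)$, we have
\begin{equation}\label{eq:u}
u_{j-1}+\gamma u_j+u_{j+1}=0.
\end{equation}
Define linear maps $L:\RR^\kappa\to\RR^\kappa$ and $U:\RR^\kappa\to\RR^2$ by
\[
(Ly)_j=y_{j-1}+\gamma y_j+y_{j+1},\qquad Uy=\sum_jy_ju_j.
\]
The map $L$ is symmetric, $L\one=m\one$ and $U\one=0$. By \eqref{eq:u}, $UL=0$.

\paragraph{Coordinates of an edge.} The cones $\Gamma_j=\{\alpha u_j+\beta u_{j+1}:\alpha>0,\ \beta\geq0\}$ partition $\RR^2\setminus\{0\}$. For $v=\alpha u_j+\beta u_{j+1}\in\Gamma_j$, let $\phi(v)\in\RR^\kappa$ be the vector with
\[
\phi_j(v)=\alpha=\frac{\det(v,u_{j+1})}{D},\qquad \phi_{j+1}(v)=\beta=\frac{\det(u_j,v)}{D},
\]
and all other coordinates zero. Put $\phi(0)=0$. Then $\phi$ is continuous, $\phi\geq0$ and $U\phi(v)=v$.

\paragraph{Distances to the sides.} Let $h_j(z)=\det(u_j,z-a_j)/D$, so that $\Ck$ is the set where all the $h_j$ are nonnegative. For a convex polygon $P$ anywhere in the plane, define $\ell(P)\in\RR^\kappa$ by $\ell_j(P)=\min_Ph_j$. Thus $P\subset\Ck$ if and only if $\ell(P)\geq0$.

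\begin{Proposition}\label{prop:geo}
If a convex polygon $P$, travelled counterclockwise, has edge vectors $v_1,\dots,v_n$, then
\[
L\ell(P)+\sum_{k=1}^n\phi(v_k)=\one.
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:u}, the affine function $h_{j-1}+\gamma h_j+h_{j+1}$ is constant. Its value at $a_j$ is $0+0+1=1$.

Let $z^{(j)}$ be the vertex of $P$ at which the direction of travel turns through that of $u_j$; if an edge has the direction of $u_j$, take its initial point. Then $h_j$ attains its minimum over $P$ at $z^{(j)}$. The edges leading from $z^{(j)}$ to $z^{(j+1)}$ are exactly those in $\Gamma_j$, so $z^{(j+1)}-z^{(j)}=\sum_{v_k\in\Gamma_j}v_k$, where the sum may be empty. Consequently,
\begin{align*}
h_{j-1}(z^{(j)})&=\ell_{j-1}(P)+\frac{\det(u_{j-1},\,z^{(j)}-z^{(j-1)})}{D}=\ell_{j-1}(P)+\sum_{v_k\in\Gamma_{j-1}}\phi_j(v_k),\\
h_{j+1}(z^{(j)})&=\ell_{j+1}(P)+\frac{\det(z^{(j+1)}-z^{(j)},\,u_{j+1})}{D}=\ell_{j+1}(P)+\sum_{v_k\in\Gamma_{j}}\phi_j(v_k).
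\end{align*}
Add these two identities to $\gamma h_j(z^{(j)})=\gamma\ell_j(P)$. Since $\phi_j$ vanishes outside $\Gamma_{j-1}\cup\Gamma_j$, the result is $1=(L\ell(P))_j+\sum_k\phi_j(v_k)$.
\end{proof}

\section{Volume of the set of convex $n$-gons}\label{sec:vol}

\subsection{Letting the right-hand side vary}

We replace $\one$ in Proposition~\ref{prop:geo} by an arbitrary $x\in\RR^\kappa$, and consider the equation
\begin{equation}\label{eq:main}
L\ell+\sum_{k=1}^n\phi(v_k)=x
\end{equation}
in the unknowns $\ell\in\RR^\kappa$ and $v=(v_1,\dots,v_n)\in(\RR^2)^n$. No order is imposed on the $v_k$.

The linear map $x\mapsto(Ux,x_2,\dots,x_{\kappa-1})$ has determinant $\pm\det(u_\kappa,u_1)=\pm D$. Applying it to both sides, we see that \eqref{eq:main} is equivalent to the triangular system
\begin{equation}\label{eq:tri}
v_n=Ux-\sum_{k=1}^{n-1}v_k,\qquad
\ell_{j+1}=x_j-\gamma\ell_j-\ell_{j-1}-\sum_{k=1}^n\phi_j(v_k)\quad(2\leq j\leq\kappa-1).
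\end{equation}
So the solutions of \eqref{eq:main} are parametrized by
\[
\omega=(\ell_1,\ell_2,v_1,\dots,v_{n-1})\in\RR^{2n},
\]
and $(x,\omega)\mapsto(\ell,v)$ is a homeomorphism of $\RR^{\kappa+2n}$. We write $\ell(x,\omega)$ for its first component.

For fixed $\omega$, the system \eqref{eq:tri} produces $v_n,\ell_3,\dots,\ell_\kappa$ from $Ux,x_2,\dots,x_{\kappa-1}$ by successive translations, each depending only on the preceding variables. By Fubini's theorem these preserve Lebesgue measure. Hence
\begin{equation}\label{eq:jac}
\dd\ell\,\dd v=D\,\dd x\,\dd\omega.
\end{equation}
We measure the solutions with $\ell\geq0$ by the function
\[
W_n(x)=D\cdot\Leb\{\omega\in\RR^{2n}:\ \ell(x,\omega)\geq0\}.
\]

\begin{Proposition}\label{prop:W}
Let $n\geq3$.
\begin{itemize}
\item[(i)] $W_n(\one)=\pk$.
\item[(ii)] $W_n$ is finite and continuous on $\RR^\kappa$.
\item[(iii)] If all coordinates of $\lambda\in\mathbb{C}^\kappa$ have the same real part $\rho>0$, then, with absolute convergence,
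\begin{equation}\label{eq:laplace}
\int_{\RR^\kappa}W_n(x)\,e^{-\lambda\cdot x}\,\dd x=\Bigg(\sum_{j=1}^\kappa\frac{D}{\lambda_j\lambda_{j+1}}\Bigg)^{n}\ \prod_{j=1}^\kappa\frac1{(L\lambda)_j}.
\end{equation}
\end{itemize}
\end{Proposition}

\begin{proof}
\textit{(i)} Let $\mathcal{C}$ be the set of $(z_1,\dots,z_n)\in(\RR^2)^n$ that list the vertices of a convex $n$-gon $P$ counterclockwise. Among the $n!$ labellings of the vertices of a polygon, $n$ are counterclockwise, so $\pk=(n-1)!\,\Leb(\mathcal{C}\cap\Ck^n)$.

To a point of $\mathcal{C}$ associate its edges $v_k=z_{k+1}-z_k$, where $z_{n+1}=z_1$, and the parameter $\omega=(\ell_1(P),\ell_2(P),v_1,\dots,v_{n-1})$. Passing from $(z_1,\dots,z_n)$ to $(z_1,v_1,\dots,v_{n-1})$ preserves measure. When the edges are fixed, $\ell_j(P)-h_j(z_1)$ is constant, so $z_1\mapsto(\ell_1(P),\ell_2(P))$ is an affine bijection with determinant $\det(u_1,u_2)/D^2=1/D$. Thus $\dd z_1\cdots\dd z_n=D\,\dd\omega$. By Proposition~\ref{prop:geo}, $\ell(P)=\ell(\one,\omega)$.

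A list of $n\geq3$ nonzero vectors with sum zero is the counterclockwise edge list of a convex $n$-gon exactly when their directions are distinct and in counterclockwise cyclic order. Call $\omega$ \emph{sorted} if this holds for $v_1,\dots,v_{n-1}$ and $v_n=-v_1-\cdots-v_{n-1}$. We have shown that
\[
\pk=(n-1)!\,D\cdot\Leb\{\omega:\ \ell(\one,\omega)\geq0\text{ and $\omega$ is sorted}\}.
\]
Permuting $v_1,\dots,v_{n-1}$ preserves Lebesgue measure and, by \eqref{eq:tri}, does not change $\ell(\one,\omega)$. For almost every $\omega$, exactly one of the $(n-1)!$ permutations makes $\omega$ sorted. This proves (i).

\textit{(ii)} Summing the coordinates of \eqref{eq:main} gives $m\sum_j\ell_j+\sum_{j,k}\phi_j(v_k)=\one\cdot x$. When $\ell\geq0$, all terms on the left are nonnegative. As $v_k=U\phi(v_k)$, the sets $\{\omega:\ell(x,\omega)\geq0\}$ are therefore uniformly bounded when $x$ ranges over a bounded set.

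Fix $x$. For fixed $v_1,\dots,v_{n-1}$, each $\ell_j(x,\omega)$ is an affine function of $(\ell_1,\ell_2)$. It is not constant: by \eqref{eq:u}, adding to $\ell$ the vector $(\det(u_1,z),\dots,\det(u_\kappa,z))$ preserves \eqref{eq:main}, for any $z\in\RR^2$. So for almost every $\omega$ no coordinate of $\ell(x,\omega)$ vanishes, and the indicator of $\{\ell(\,\cdot\,,\omega)\geq0\}$ is then continuous at $x$. Dominated convergence gives (ii).

\textit{(iii)} By \eqref{eq:jac}, \eqref{eq:main} and the symmetry of $L$,
\[
\int_{\RR^\kappa}W_n(x)\,e^{-\lambda\cdot x}\,\dd x=\left(\int_{\RR^2}e^{-\lambda\cdot\phi(w)}\,\dd w\right)^n\int_{\ell\geq0}e^{-(L\lambda)\cdot\ell}\,\dd\ell.
\]
All integrals converge absolutely, because $\operatorname{Re}\lambda_j=\rho>0$ and $\operatorname{Re}(L\lambda)_j=m\rho>0$. The last one equals $\prod_j(L\lambda)_j^{-1}$. In the integral over $\RR^2$, the cone $\Gamma_j$ contributes
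\[
D\int_0^\infty\!\!\int_0^\infty e^{-\lambda_j\alpha-\lambda_{j+1}\beta}\,\dd\alpha\,\dd\beta=\frac{D}{\lambda_j\lambda_{j+1}}.\qedhere
\]
\end{proof}

\subsection{Inverting the transform}

In the present notation, $R(t)=\prod_j(m+\ii(Lt)_j)^{-1}$. In particular $|R|\leq R(0)=m^{-\kappa}$. Clearly $|\psi|\leq1$.

\begin{Lemma}\label{lem:int}
The function $|\psi|^2|R|$ is integrable on $\RR^\kappa$.
\end{Lemma}

\begin{proof}
The Cauchy--Schwarz inequality and the arithmetic--geometric mean inequality give, respectively,
\[
|\psi(t)|^2\leq\frac1\kappa\sum_{p=1}^\kappa\frac1{(1+t_p^2)(1+t_{p+1}^2)},
\qquad
|R(t)|\leq\frac1\kappa\sum_{q=1}^\kappa\ \prod_{j\neq q,q+1}\big|m+\ii(Lt)_j\big|^{-\kappa/(\kappa-2)}.
\]
Multiply these bounds. Since $\kappa/(\kappa-2)>1$, the term of index $(p,q)$ is a product of $\kappa$ integrable functions of one variable, evaluated at the linear forms $t_p$, $t_{p+1}$ and $(Lt)_j$, $j\neq q,q+1$. It suffices to check that these forms are independent.

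Suppose that they all vanish at $t$. Then $ULt=0$ reads $(Lt)_qu_q+(Lt)_{q+1}u_{q+1}=0$, so $Lt=0$. The recurrence $t_{j+1}=-\gamma t_j-t_{j-1}$, started from $t_p=t_{p+1}=0$, gives $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Proposition~\ref{prop:W}, the function $f(x)=W_n(x)e^{-\rho\one\cdot x}$ is continuous and integrable, and $f(\one)=e^{-\kappa\rho}\,\pk$. Taking $\lambda=\rho(\one+\ii t)$ in \eqref{eq:laplace} gives its Fourier transform:
\[
\widehat f(\rho t)=\int_{\RR^\kappa}f(x)e^{-\ii\rho t\cdot x}\,\dd x=\rho^{-\kappa}\left(\frac{\kappa D}{\rho^2}\right)^n\psi(t)^nR(t).
\]
This is integrable by Lemma~\ref{lem:int}. The inversion formula $f(x)=(\rho/2\pi)^{\kappa}\int\widehat f(\rho t)e^{\ii\rho t\cdot x}\,\dd t$ therefore holds at every point, and we take $x=\one$.
\end{proof}

\section{Asymptotics for regular polygons}\label{sec:asym}

Choose $\rho=2n/\kappa$ in Theorem~\ref{thm:exact}, and set $\chi(t)=e^{2\ii(\one\cdot t)/\kappa}\psi(t)$. Then
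\begin{equation}\label{eq:In}
\pk=\frac{e^{2n}\kappa^{3n}D^n}{4^nn^{2n}}\cdot\frac{I_n}{(2\pi)^\kappa},
\qquad I_n=\int_{\RR^\kappa}\chi(t)^nR(t)\,\dd t.
\end{equation}
Define two symmetric $\kappa\times\kappa$ matrices $M$ and $S$ by
\[
(My)_j=y_{j-1}+4y_j+y_{j+1},\qquad S=\frac1\kappa M-\frac4{\kappa^2}\one\one^{\mathsf T}.
\]

\begin{Lemma}\label{lem:chi}
The following statements hold.
\begin{itemize}
\item[(i)] $|\chi(t)|\leq\exp\big(-\min(|t|^2,1)/(2\kappa)\big)$ for all $t\in\RR^\kappa$.
\item[(ii)] $\log\chi(t)=-\frac12\,t\cdot St+O(|t|^3)$ as $t\to0$.
\item[(iii)] $S$ is positive definite and $\det S=2^\kappa d_\kappa/\kappa^{\kappa+1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
\textit{(i)} Apply $|ab|\leq(|a|^2+|b|^2)/2$ to each term of $\psi$:
\[
|\chi(t)|\leq\frac1\kappa\sum_j\frac1{1+t_j^2}=1-\frac1\kappa\sum_j\frac{t_j^2}{1+t_j^2}\leq1-\frac{|t|^2}{\kappa(1+|t|^2)}\leq1-\frac{\min(|t|^2,1)}{2\kappa}.
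\]

\textit{(ii)} Up to terms of order three, $(1+\ii a)^{-1}(1+\ii b)^{-1}$ equals $1-\ii(a+b)-(a^2+ab+b^2)$. Hence
\[
\psi(t)=1-\frac{2\ii}\kappa\,\one\cdot t-\frac1{2\kappa}\,t\cdot Mt+O(|t|^3).
\]
Taking logarithms, we obtain $\log\chi(t)=-\frac1{2\kappa}\,t\cdot Mt+\frac2{\kappa^2}(\one\cdot t)^2+O(|t|^3)$, as claimed.

\textit{(iii)} The vectors $(\zeta^j)_{1\leq j\leq\kappa}$ with $\zeta^\kappa=1$ form an orthogonal eigenbasis of $M$, with eigenvalues $4+\zeta+\zeta^{-1}>0$. Let $\tau=2+\sqrt3$, so that $\tau^{-1}=2-\sqrt3$ and $4+\zeta+\zeta^{-1}=(\tau+\zeta)(\tau+\zeta^{-1})/\tau$. Since $\prod_\zeta(\tau+\zeta)=\tau^\kappa-(-1)^\kappa$, we get
\begin{equation}\label{eq:detM}
\det M=\frac{(\tau^\kappa-(-1)^\kappa)^2}{\tau^\kappa}=\tau^\kappa+\tau^{-\kappa}+2(-1)^{\kappa-1}=\frac{3\cdot2^\kappa d_\kappa}{\kappa}.
\end{equation}
The matrix $\kappa S$ has the same eigenvalues as $M$, except that the eigenvalue $6$ of the vector $\one$ becomes $2$. So $S$ is positive definite and $\det S=\det M/(3\kappa^\kappa)$.
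\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chi}(i), the contribution of $\{|t|>1\}$ to $I_n$ has modulus at most $e^{-(n-2)/(2\kappa)}\int|\psi|^2|R|$. By Lemma~\ref{lem:int}, this is exponentially small. On $\{|t|\leq1\}$ we substitute $t=s/\sqrt n$, and find
\[
n^{\kappa/2}I_n=\int_{|s|\leq\sqrt n}\chi(s/\sqrt n)^n\,R(s/\sqrt n)\,\dd s+o(1).
\]
By Lemma~\ref{lem:chi}, the integrand is bounded in modulus by $m^{-\kappa}e^{-|s|^2/(2\kappa)}$ and tends pointwise to $m^{-\kappa}e^{-s\cdot Ss/2}$. Dominated convergence gives
\[
\frac{n^{\kappa/2}I_n}{(2\pi)^\kappa}\ \underset{n\to+\infty}{\longrightarrow}\ \frac{1}{(2\pi)^{\kappa/2}\,m^\kappa\sqrt{\det S}}
=\frac{\kappa^{(\kappa+1)/2}}{(2\pi)^{\kappa/2}\,2^\kappa(1+\cos\thk)^\kappa\,2^{\kappa/2}\sqrt{d_\kappa}}=C_\kappa.
\]
Inserting this in \eqref{eq:In}, with $D=r_\kappa^2\sin\thk$, proves the theorem.
\end{proof}

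\appendix

\section{Valtr's formulas}

For $\kappa=3$ and $\kappa=4$, the transform \eqref{eq:laplace} can be inverted by inspection, which recovers the results of \cite{Valtr96,Valtr95}. The function $g(s)=\max(s,0)^{n-1}/(n-1)!$ is of class $C^{n-2}$ on $\RR$ and has Laplace transform $\lambda^{-n}$. Applying $\partial_j=\partial/\partial x_j$ multiplies a transform by $\lambda_j$, and a continuous function is determined by its transform.

\paragraph{The triangle.} Here $D=2$ and $\gamma=1$, so \eqref{eq:laplace} equals $2^n(\lambda_1+\lambda_2+\lambda_3)^{n-3}(\lambda_1\lambda_2\lambda_3)^{-n}$. Therefore $W_n(x)=2^n(\partial_1+\partial_2+\partial_3)^{n-3}\prod_jg(x_j)$, and
\[
\mathbb{P}_3(n)=2^n\,(g^3)^{(n-3)}(1)=\frac{2^n(3n-3)!}{(2n)!\,((n-1)!)^3}.
\]

\paragraph{The square.} Here $D=1$ and $\gamma=0$, so \eqref{eq:laplace} equals $(\lambda_1+\lambda_3)^{n-2}(\lambda_2+\lambda_4)^{n-2}(\lambda_1\lambda_2\lambda_3\lambda_4)^{-n}$. Therefore $W_n(x)=(\partial_1+\partial_3)^{n-2}(\partial_2+\partial_4)^{n-2}\prod_jg(x_j)$, and
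\[
\mathbb{P}_4(n)=\left((g^2)^{(n-2)}(1)\right)^2=\frac1{(n!)^2}\binom{2n-2}{n-1}^2.
\]

\section{The constant $d_\kappa$ as a determinant}

In \cite[Theorem~4.1]{Morin}, the constant $d_\kappa$ arises as the determinant of an explicit matrix $\Sigma_\kappa^{-1}$ of order $\kappa-1$. In our notation its entries are
\[
\tfrac12\left(M_{pq}-M_{p\kappa}-M_{\kappa q}+M_{\kappa\kappa}\right),\qquad 1\leq p,q\leq\kappa-1.
\]
That is, $\Sigma_\kappa^{-1}=\frac12B^{\mathsf T}MB$, where $B$ has columns $\varepsilon_p-\varepsilon_\kappa$ and $\varepsilon_1,\dots,\varepsilon_\kappa$ is the standard basis of $\RR^\kappa$. These columns form a basis of $\one^\perp$, with Gram determinant $\det(B^{\mathsf T}B)=\kappa$. The hyperplane $\one^\perp$ is invariant under $M$, and the restriction of $M$ to it has determinant $\det M/6$. By \eqref{eq:detM},
\[
\det\Sigma_\kappa^{-1}=\frac{\kappa\det M}{6\cdot2^{\kappa-1}}=d_\kappa.
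\]

\end{document}
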